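\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,scale=0.75]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\pr}{pr}
\newcommand{\hideg}{\deg_{\mathrm{hi}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
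\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{\Large\textbf{Scalar-rigid maps split by a first variation\\ and a Riccati inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riedler and Tony proved that scalar-rigid maps onto manifolds with non-negative curvature operator and positive Ricci curvature are locally projections of Riemannian products with Ricci-flat fiber. We give a short proof of their theorem in full generality. One variation of the metric on the domain shows that the map is a Riemannian submersion and that the Ricci tensor is pulled back from the target. A Riccati inequality along horizontal geodesics then gives the splitting. The Dirac operator is used only to exclude a strict inequality, so the proof needs no almost harmonic spinors, no Moser iteration and no representation theory.
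\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} scalar curvature rigidity, Riemannian submersion, higher mapping degree, first variation, Riccati inequality}

\section{Introduction and main results}\label{sec:intro}

By a theorem of Llarull \cite{Lla98}, the round sphere $S^n$, $n\geq3$, cannot be enlarged without losing scalar curvature somewhere. More precisely, if a closed connected spin $n$-manifold with $\scal\geq n(n-1)$ is mapped smoothly to $S^n$ with non-zero degree and without increasing areas, then the map is an isometry.

For domains of larger dimension and maps of non-zero $\hat A$-degree, one obtains a Riemannian submersion instead \cite{Lla96}. Goette and Semmelmann \cite{GS02} extended this to a class of targets with non-negative curvature operator and non-zero Euler characteristic, and Tony \cite{Ton25} weakened the topological hypothesis by means of higher index theory. Riedler and Tony then showed that only local products occur. This article gives a simpler proof of their result.

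\begin{mainthm}[{Riedler--Tony \cite[Theorem~A]{RT26}}]\label{thm:main}
Let $f\colon(M,g_M)\to(N,g_N)$ be a smooth spin map between closed connected Riemannian manifolds such that
\begin{equation}\label{eq:index-condition}
  \chi(N)\cdot\hideg(f)\neq0\in\KO_*(\mathrm C^*\pi_1(M)).
\end{equation}
Assume that $N$ has non-negative curvature operator and $\Ric_N>0$, that $\scal_M\geq\scal_N\circ f$, and that one of the following holds:
\begin{enumerate}[label=\upshape(\roman*),noitemsep]
  \item\label{it:length} $g_M\geq f^*g_N$;
  \item\label{it:area} $g_M\geq f^*g_N$ on $\Lambda^2TM$, and $\scal_N\cdot\, g_N>2\Ric_N$.
\end{enumerate}
Then there are a closed connected Ricci-flat manifold $F$ and an isometry $\widetilde M\cong\widetilde N\times\widetilde F$ of Riemannian universal coverings under which $f$ lifts to the projection onto $\widetilde N$.
\end{mainthm}

Here \emph{spin} means that $w_i(TM)=f^*w_i(TN)$ for $i=1,2$. The \emph{higher mapping degree} $\hideg(f)$ is recalled in Section~\ref{subsec:index}.

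To our knowledge, the proof in \cite{RT26} is so far the only one in this generality. It starts from a family of almost harmonic spinors with coefficients in a $\mathrm C^*$-algebra, which are estimated pointwise by Moser iteration. Differentiating the Clifford relations they satisfy produces equations for the O'Neill tensors. These are decoupled using the representation theory of the Lie algebra generated by the image of the curvature operator, with the outcome that the fibers are minimal. In later work, Lockman and Zeidler \cite{LZ26} proved a splitting theorem for maps of non-zero degree to products of convex hypersurfaces and circles. For the related problem of band rigidity, Tony \cite{Ton26} handles almost harmonic spinors with the Poincar\'e inequality in place of Moser iteration.

We do not analyze the spinors in the equality case at all. Instead we fix $f$ and $g_N$ and vary the metric on $M$. Let $\cR_N$ be the curvature operator of $N$ and put $R_N(X,Y,Z,W)\coloneqq g_N(\cR_N(X\wedge Y),Z\wedge W)$, so that $R_N(X,Y,X,Y)$ is the sectional curvature for orthonormal $X,Y$. For \emph{any} metric $g$ on $M$, with local orthonormal frame $(e_i)$, define
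\begin{equation}\label{eq:sigma}
\begin{gathered}
  \rho_g(X,Y)\coloneqq\sum_i(f^*R_N)(X,e_i,Y,e_i),\qquad
  \kappa_g\coloneqq\tr_g\rho_g,\\
  \sigma_g\coloneqq\scal_g-\tfrac12\bigl(\kappa_g+\scal_N\circ f\bigr).
\end{gathered}
\end{equation}
Theorem~\ref{thm:main} follows from the next two statements.

\begin{mainthm}\label{thm:ricci}
Let $(N,g_N)$ be closed and connected with $\cR_N\geq0$, and let $f\colon M\to N$ be a smooth spin map from a closed connected manifold satisfying \eqref{eq:index-condition}. If $g$ is a Riemannian metric on $M$ with $\sigma_g\geq0$, then $\sigma_g=0$ and $\Ric_g=\rho_g$.
\end{mainthm}

\begin{mainprop}\label{prop:riccati}
Let $f\colon(M,g_M)\to(N,g_N)$ be a Riemannian submersion with $M$ complete. If $\Ric_M(X,X)\geq\Ric_N(\dd fX,\dd fX)$ for all horizontal vectors $X$, then the horizontal and vertical distributions are parallel.
\end{mainprop}

Beyond textbook Riemannian and spin geometry, we use two facts from index theory, both of which are also inputs to \cite{RT26}: Tony's index formula, and the vanishing of the index of an invertible Dirac operator. Neither involves a curvature hypothesis. We use no result of \cite{RT26}. Nor do we assume the submersion theorems of \cite{GS02,Ton25}; that $f$ is a Riemannian submersion is proved along the way.

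\begin{rem}[Origin of the ingredients]
Under the hypotheses of Theorem~\ref{thm:main}, the identity $\Ric_M=f^*\Ric_N$ was first proved in \cite[Section~5.1]{RT26}, using almost parallel spinors. Lemma~\ref{lem:GS} is the estimate of Goette and Semmelmann \cite[Section~1]{GS02}; an analogue with the same function $\kappa_g$ appears in \cite[Proposition~2.15]{CLTZ26}. The expression in Lemma~\ref{lem:obstruction} is modeled on Perelman's weighted scalar curvature \cite{Per02}, whose use with spinors is developed in \cite{BO22}. The proof of Theorem~\ref{thm:ricci} adapts Bourguignon's deformation in the Ricci direction, see \cite{KW75}. Deformations have also been used to reduce Llarull's theorem to a strict inequality \cite{CWXZ24,WWXZ26}. Riccati arguments along horizontal geodesics are classical, see \cite{KT92,Wal92} and compare \cite[Theorem~2]{PW14}, and we claim no originality for Proposition~\ref{prop:riccati}. Our contribution is to apply the deformation to $\sigma_g$, and to observe that the Ricci identity alone already forces the splitting in Theorem~\ref{thm:main}.
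\end{rem}

\subsection{Structure of the article}
Section~\ref{sec:sketch} explains the idea in two model cases, and Section~\ref{sec:prelim} states the results we quote. In Section~\ref{sec:setup} we derive an obstruction that holds for every metric on $M$. Theorem~\ref{thm:ricci} and Proposition~\ref{prop:riccati} are proved in Section~\ref{sec:computations}, and Theorem~\ref{thm:main} in Section~\ref{sec:completion}.

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

This section is only motivation. Suppose first that $N$ is a point, so that $\sigma_g=\scal_g$ and \eqref{eq:index-condition} rules out positive scalar curvature on $M$. Moving a metric with $\scal_g\geq0$ in the direction $-\Ric_g$ changes the scalar curvature at the rate $|\Ric_g|^2$, up to a divergence. A conformal change spreads any gain over all of $M$, so $g$ must be Ricci-flat. This is Bourguignon's argument.

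For general $N$, a deformation need not preserve the constraint $g\geq f^*g_N$. However, the Goette--Semmelmann estimate uses this constraint only to bound $\kappa_g$ by $\scal_N\circ f$. If we keep $\kappa_g$, the estimate says that no metric at all has $\sigma_g>0$. Bourguignon's argument then applies with $\Ric_g-\rho_g$ in place of $\Ric_g$. We let a vector field do the work of the conformal change.

To see why the Ricci identity gives a product, consider a warped product $g_N+w^2g_F$ with $\dim F=k\geq 1$. Along a horizontal geodesic, $\Ric_M-f^*\Ric_N$ takes the value $-kw''/w$ on the velocity. If this vanishes, then $w$ is a positive affine function on $\R$, hence constant. For a general submersion, the component of the mean curvature vector along the geodesic takes the place of $-kw'/w$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m=\dim M$ and $n=\dim N$. Integrals are taken with respect to the Riemannian density, so no orientation is needed.

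\subsection{Riemannian submersions}

Let $f\colon(M,g_M)\to(N,g_N)$ be a Riemannian submersion, that is, $\dd f\circ\dd f^T=\mathrm{id}$. We write $\cV=\ker\dd f$ and $\cH=\cV^\perp$ for the vertical and horizontal distributions. For $X\in\cH$, the O'Neill tensors give linear maps $A_X\colon\cH\to\cV$ and $S_X\colon\cV\to\cV$, defined by
\begin{equation}\label{eq:oneill-tensors}
  A_XY=(\nabla_XY)^{\cV},\qquad S_XU=-(\nabla_UX)^{\cV}
\end{equation}
for horizontal fields $X,Y$ and vertical $U$. Thus $S_X$ is the shape operator of the fibers. Their mean curvature vector is the horizontal field $H$ with $g_M(H,X)=\tr S_X$.

\begin{thm}[{O'Neill; see \cite[Chapter~9, in particular Proposition~9.36]{Bes87}}]\label{thm:oneill}
A geodesic of $M$ that is horizontal at one time is horizontal at all times. For every $X\in\cH$, with Hilbert--Schmidt norms,
\begin{equation}\label{eq:oneill}
  g_M(\nabla_XH,X)=\Ric_M(X,X)-\Ric_N(\dd fX,\dd fX)+2|A_X|^2+|S_X|^2.
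\end{equation}
\end{thm}

We also use de Rham's theorem \cite[Chapter~IV, Section~6]{KN63}: if the tangent bundle of a complete simply connected Riemannian manifold is the orthogonal sum of two parallel distributions, then the manifold is a Riemannian product whose factors are tangent to these distributions.

\subsection{The twisted Dirac operator and the higher mapping degree}\label{subsec:index}

We follow \cite[Sections~2 and~5]{Ton25}. Let $f\colon M\to N$ be a smooth spin map between closed connected manifolds. Let $\mathrm C^*\pi_1(M)$ be the maximal group $\mathrm C^*$-algebra and $\cL=\widetilde M\times_{\pi_1(M)}\mathrm C^*\pi_1(M)$ the flat Mishchenko--Fomenko bundle. A regular fiber of $f$ is a closed spin manifold. By definition, $\hideg(f)\in\KO_{m-n}(\mathrm C^*\pi_1(M))$ is the index of its Clifford-linear Dirac operator with coefficients in the restriction of $\cL$.

Fix $g_N$ and let $g$ be any metric on $M$. Since $f$ is spin, $(TM\oplus f^*TN,\,g\oplus(-g_N))$ has a spin structure, which we choose once and transport from one metric $g$ to another. Let $\cS_g$ be the associated $\mathbb Cl_{m,n}$-linear spinor bundle, tensored with $\cL$. Its fibers are Hilbert modules over the graded Real $\mathrm C^*$-algebra $\cA=\mathbb Cl_{m,n}\otimes\mathrm C^*\pi_1(M)$. We write $|u|^2=\langle u,u\rangle\in\cA$, and inequalities between such elements refer to the order of $\cA$.

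The bundle $\cS_g$ carries a metric connection and two anticommuting Clifford multiplications: a skew-adjoint one $c$ by $TM$, with $c(v)^2=-|v|^2$, and a self-adjoint one $\bar c$ by $f^*TN$, with $\bar c(w)^2=|w|^2$. Let $D_g=\sum_ic(e_i)\nabla_{e_i}$ be the Dirac operator. As $\cL$ is flat, the Schr\"odinger--Lichnerowicz formula \cite[Chapter~II, Theorems~4.15 and~8.17]{LM89} reads
\begin{equation}\label{eq:SL}
\begin{gathered}
  D_g^2=\nabla^*\nabla+\tfrac14\scal_g+\cK,\\
  \cK=\frac12\sum_{i<j}\sum_{k<l}R_N(\dd fe_i,\dd fe_j,\bar e_k,\bar e_l)\,
  c(e_i)c(e_j)\bar c(\bar e_k)\bar c(\bar e_l),
\end{gathered}
\end{equation}
where $(e_i)$ and $(\bar e_k)$ are orthonormal frames for $g$ and $g_N$.

\begin{thm}\label{thm:index}
The following holds for every metric $g$ on $M$.
\begin{enumerate}[label=\upshape(\arabic*),noitemsep]
  \item $\ind(D_g)=\chi(N)\cdot\hideg(f)\in\KO_{m-n}(\mathrm C^*\pi_1(M))$.
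  \item If there is $\delta>0$ with $\int_M|D_gu|^2\geq\delta\int_M|u|^2$ for all smooth sections $u$, then $\ind(D_g)=0$.
\end{enumerate}
\end{thm}

Part~(1) is \cite[Theorem~5.4]{Ton25}. Part~(2) is the vanishing principle behind Rosenberg's obstruction \cite{Ros83}: the closure of $D_g$ is self-adjoint and regular, so the inequality makes it invertible, and an invertible operator has index zero. See \cite{Ebe16} or \cite[Section~2]{Ton25}.

\section{Setup and deriving the obstruction}\label{sec:setup}

In this section $f\colon M\to N$ is as in Theorem~\ref{thm:ricci}, and $g$ is an arbitrary metric on $M$. We assume no inequality between $g$ and $f^*g_N$.

\begin{lem}[Goette--Semmelmann]\label{lem:GS}
At every point of $M$ one has $\scal_g+4\cK\geq\sigma_g$.
\end{lem}

\begin{proof}
Extend $c$ to forms by $c(e^{i_1}\wedge\dots\wedge e^{i_r})=c(e_{i_1})\cdots c(e_{i_r})$ for $i_1<\dots<i_r$, and likewise $\bar c$. For a $2$-form $\omega$, the endomorphism $c(\omega)$ is skew-adjoint, and the Clifford relations give
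\[
  c(\omega)^2=c(\omega\wedge\omega)-\sum_{i<j}\omega(e_i,e_j)^2 .
\]
The same statements hold for $\bar c$, because $(\bar c(\bar e_k)\bar c(\bar e_l))^2=-1$ for $k\neq l$ as well.

Fix $p\in M$. Since $\cR_N\geq0$, there are $2$-forms $\omega_\alpha$ on $T_{f(p)}N$ with $R_N=\sum_\alpha\omega_\alpha\otimes\omega_\alpha$. The first Bianchi identity says that $\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$, and this identity persists under pullback. Hence the skew-adjoint endomorphisms $a_\alpha=c(f^*\omega_\alpha)$ and $b_\alpha=\bar c(\omega_\alpha)$ satisfy
\[
  \sum_\alpha a_\alpha^2=-\tfrac12\kappa_g,\qquad
  \sum_\alpha b_\alpha^2=-\tfrac12\scal_N\circ f .
\]
As $a_\alpha$ commutes with $b_\alpha$, we obtain
\[
  4\cK=2\sum_\alpha a_\alpha b_\alpha
  =\sum_\alpha\bigl(a_\alpha^2+b_\alpha^2+(a_\alpha-b_\alpha)^*(a_\alpha-b_\alpha)\bigr)
  \geq-\tfrac12\bigl(\kappa_g+\scal_N\circ f\bigr).\qedhere
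\]
\end{proof}

\begin{lem}\label{lem:obstruction}
There is no pair of a metric $g$ and a smooth vector field $V$ on $M$ such that
\[
  \sigma_g+2\Div_gV-|V|_g^2>0\quad\text{everywhere.}
\]
\end{lem}

\begin{proof}
Let $u$ be a smooth section of $\cS_g$. Since the connection is metric,
\[
  0\leq\sum_i\bigl|2\nabla_{e_i}u+g(V,e_i)u\bigr|^2
  =4|\nabla u|^2+2V\bigl(|u|^2\bigr)+|V|_g^2\,|u|^2 .
\]
The divergence theorem gives $\int_MV(|u|^2)=-\int_M(\Div_gV)|u|^2$. It holds for $\cA$-valued functions, as one sees by applying continuous linear functionals. Together with \eqref{eq:SL} and Lemma~\ref{lem:GS}, this yields
\[
  4\int_M|D_gu|^2\geq\int_M\bigl(4|\nabla u|^2+\sigma_g|u|^2\bigr)
  \geq\int_M\bigl(\sigma_g+2\Div_gV-|V|_g^2\bigr)|u|^2 .
\]
If the function in the last bracket were positive, it would have a positive minimum. Theorem~\ref{thm:index} would then give $\chi(N)\cdot\hideg(f)=0$, contrary to \eqref{eq:index-condition}.
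\end{proof}

Spinors play no further role.

\section{Computations with the Ricci curvature}\label{sec:computations}

\subsection{Varying the metric}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Put $h=\rho_g-\Ric_g$ and $g_t=g+th$, which is a metric for small $|t|$. A dot denotes the derivative at $t=0$. The first variation of the scalar curvature \cite[Theorem~1.174]{Bes87} is
\[
  \frac{\dd}{\dd t}\Big|_{t=0}\scal_{g_t}=\Div_gZ-\langle\Ric_g,h\rangle_g,
  \qquad Z=(\Div_gh-\dd\tr_gh)^\sharp .
\]
In coordinates $\kappa_g=g^{ik}g^{jl}(f^*R_N)_{ijkl}$, and the tensor $f^*R_N$ does not depend on $g$. The derivative of $g_t^{ik}$ is $-h^{ik}$, and the two inverse metrics contribute equally by the symmetries of $R_N$. Thus $\dot\kappa=-2\langle\rho_g,h\rangle_g$, and \eqref{eq:sigma} gives
\begin{equation}\label{eq:variation}
  \dot\sigma=\Div_gZ+\langle\rho_g-\Ric_g,h\rangle_g=\Div_gZ+|h|_g^2 .
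\end{equation}

Let $a$ be the mean value over $(M,g)$ of the non-negative function $\sigma_g+|h|_g^2$. By \eqref{eq:variation}, the function $a-\sigma_g-\dot\sigma$ has integral zero. As $M$ is closed and connected, we can solve the Poisson equation and obtain a smooth gradient field $V$ with
\[
  2\Div_gV=a-\sigma_g-\dot\sigma .
\]
Taylor expansion in $t$ now gives, uniformly on $M$,
\begin{align*}
  \sigma_{g_t}+2\Div_{g_t}(tV)-|tV|_{g_t}^2
  &=\sigma_g+t\,(\dot\sigma+2\Div_gV)+O(t^2)\\
  &=(1-t)\,\sigma_g+ta+O(t^2).
\end{align*}
If $a>0$, this is positive everywhere for small $t>0$, because $\sigma_g\geq0$. That contradicts Lemma~\ref{lem:obstruction} for the pair $(g_t,tV)$. Hence $a=0$, so $\sigma_g=0$ and $h=0$.
\end{proof}

\subsection{The O'Neill tensors along horizontal geodesics}

\begin{proof}[Proof of Proposition~\ref{prop:riccati}]
Let $X$ be a horizontal vector and $\gamma\colon\R\to M$ the geodesic with $\gamma'(0)=X$. It is horizontal by Theorem~\ref{thm:oneill}. Put $y(s)=g_M(H,\gamma'(s))=\tr S_{\gamma'(s)}$. By \eqref{eq:oneill}, the hypothesis and the Cauchy--Schwarz inequality,
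\begin{equation}\label{eq:riccati}
  y'=g_M(\nabla_{\gamma'}H,\gamma')\geq2|A_{\gamma'}|^2+|S_{\gamma'}|^2\geq\frac{y^2}{m}
  \qquad\text{on all of }\R .
\end{equation}
Suppose $y(s_0)>0$. Since $y$ is non-decreasing, $1/y$ is a positive function on $[s_0,\infty)$. But $(1/y)'\leq-1/m$ there, which is impossible. The function $s\mapsto-y(-s)$ satisfies the same differential inequality, so $y$ cannot take a negative value either.

Hence $y\equiv0$, and \eqref{eq:riccati} at $s=0$ gives $A_X=0$ and $S_X=0$. Since $X$ was arbitrary, \eqref{eq:oneill-tensors} shows that every covariant derivative of a horizontal field is horizontal. So $\cH$ is parallel, and therefore so is $\cV=\cH^\perp$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:completion}

It remains to check that Theorem~\ref{thm:ricci} applies to $g_M$ and to read off the conclusion. The linear algebra in the first step goes back to \cite[Section~1]{GS02}.

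\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $f$ is a Riemannian submersion and $\Ric_M=f^*\Ric_N$.}
Fix $p\in M$. Let $\bar e_1,\dots,\bar e_n$ be an orthonormal eigenbasis of $\dd f\circ\dd f^T$ on $T_{f(p)}N$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n\geq0$. For a $g_M$-orthonormal basis $(e_i)$ of $T_pM$ this means
\begin{equation}\label{eq:eigen}
  \sum_i\dd fe_i\otimes\dd fe_i=\sum_k\lambda_k\,\bar e_k\otimes\bar e_k .
\end{equation}
In case \ref{it:length} all $\lambda_k\leq1$, and in both cases $\lambda_k\lambda_l\leq1$ for $k\neq l$. Put $K_{kl}=R_N(\bar e_k,\bar e_l,\bar e_k,\bar e_l)\geq0$. By \eqref{eq:eigen} we have $\kappa_{g_M}=\sum_{k\neq l}\lambda_k\lambda_lK_{kl}$, so that
\[
  \sigma_{g_M}=(\scal_M-\scal_N\circ f)+\sum_{k<l}(1-\lambda_k\lambda_l)K_{kl}
\]
is a sum of non-negative terms at every point. Theorem~\ref{thm:ricci} gives $\Ric_M=\rho_{g_M}$ and $\sigma_{g_M}=0$. The latter implies
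\begin{equation}\label{eq:pairs}
  \lambda_k\lambda_l=1\quad\text{whenever }K_{kl}>0 .
\end{equation}

In case \ref{it:area} we have $2\sum_{2\leq k<l}K_{kl}=\scal_N-2\Ric_N(\bar e_1,\bar e_1)>0$. By \eqref{eq:pairs}, $\lambda_k\lambda_l=1$ for some $2\leq k<l$. Then $\lambda_2\geq1$, and $\lambda_1\lambda_2\leq1$ forces $\lambda_1\leq1$. So all $\lambda_k\leq1$ in this case too.

Since $\Ric_N>0$, for each $k$ there is an $l$ with $K_{kl}>0$, and \eqref{eq:pairs} now gives $\lambda_k=1$. Hence $f$ is a Riemannian submersion. Inserting \eqref{eq:eigen} into the definition of $\rho_{g_M}$ yields $\Ric_M=\rho_{g_M}=f^*\Ric_N$.

\medskip
\emph{Step 2: the splitting.}
By Step~1 and Proposition~\ref{prop:riccati}, the distributions $\cH$ and $\cV$ are parallel. Let $\pi\colon\widetilde M\to M$ be the universal covering. By de Rham's theorem, $\widetilde M=N'\times F'$ is a Riemannian product of complete simply connected manifolds tangent to the lifts of $\cH$ and $\cV$. The map $f\circ\pi$ is constant along $F'$, so $f\circ\pi=q\circ\pr_1$ for a local isometry $q\colon N'\to N$. As $N'$ is complete and simply connected, $q$ is the Riemannian universal covering of $N$.

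Fix $x\in N'$ and let $F$ be the component of the fiber $f^{-1}(q(x))$ that contains $\pi(\{x\}\times F')$. With the induced metric, $F$ is a closed connected Riemannian manifold. The restriction $\pi\colon\{x\}\times F'\to F$ is a local isometry, hence again a universal covering. Thus $\widetilde M=\widetilde N\times\widetilde F$, and $f$ lifts to $\pr_1$. Finally, the Ricci tensor of a factor of a Riemannian product is the restriction of the Ricci tensor of the product. Since $\Ric_M=f^*\Ric_N$ vanishes on $\cV$, the manifold $F$ is Ricci-flat.
\end{proof}

\end{document}
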